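\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\RR{{\mathbf R}}\def\QQ{{\mathbf Q}}\def\AAA{{\mathbf A}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}\def\frb{\mathfrak{b}}\def\frc{\mathfrak{c}}
\def\frd{\mathfrak{d}}\def\frm{\mathfrak{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\mld}{mld}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Weighted blow-ups and minimal log discrepancies]{Two weighted blow-ups compute the minimal log discrepancy on a smooth threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Ishii predicts that on a smooth variety of dimension $N$, the minimal log discrepancy of an $\RR$-ideal at a closed point is computed by a divisor obtained by at most $N-1$ weighted blow-ups. Kawakita proved the statement for surfaces, and Ishii proved it for threefolds under a generality assumption on the ideal. We prove it for every $\RR$-ideal on a smooth threefold in characteristic $0$.
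\end{abstract}

\maketitle

\section{Introduction}

The minimal log discrepancy is a basic invariant of singularities in birational geometry. Its conjectural properties imply the termination of flips \cite{Shokurov}. It is hard to control because it is an infimum over all divisors centered at a point, and the divisor realizing the infimum may appear only late in a resolution. It is therefore natural to ask how complicated this divisor has to be. On a smooth surface the answer is as simple as possible: Kawakita showed in \cite{Kawakita} that one weighted blow-up suffices (see \cite{Ishii1} for positive characteristic). This fails in dimension three. In this paper we determine the optimal bound in that dimension.

We first fix some terminology. The ground field $k$ is algebraically closed, of characteristic $0$. Let $X$ be a smooth variety and let $o\in X$ be a closed point, with ideal $\frm$. An $\RR$-ideal is a formal product $\fra=\prod_j\fra_j^{\lambda_j}$ of nonzero ideals with positive real exponents. We denote its minimal log discrepancy at $o$ by $\mld_o(X,\fra)$. A divisor $E$ over $X$ is \emph{obtained by $n$ weighted blow-ups} if it is the last exceptional divisor of a sequence
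$$X_n\to\dots\to X_1\to X_0=X$$
of the following kind. For $i<n$, the variety $X_i$ is smooth at the generic point $P_i$ of the center of $E$, and $X_{i+1}$ is the blow-up of a neighborhood of $P_i$ with positive weights on a regular system of parameters at $P_i$. The following conjecture was proposed by Ishii \cite{Ishii2}.

\begin{conjecture}\label{conj}
If $X$ is smooth of dimension $N\geq 3$, then for every $\RR$-ideal $\fra$ on $X$ there is a divisor that computes $\mld_o(X,\fra)$ and is obtained by at most $N-1$ weighted blow-ups.
\end{conjecture}

The main result of \cite{Ishii2} is the case $N=3$, in any characteristic, for the $\RR$-ideals that are called \emph{general} there. This condition limits the vanishing of the weak transform of $\fra$ along a certain ``bad'' curve on the first exceptional divisor. We remove it in characteristic $0$.

\begin{theorem}\label{main}
Conjecture~\ref{conj} holds if $N=3$: for every $\RR$-ideal $\fra$ on a smooth threefold $X$, some divisor obtained by at most two weighted blow-ups computes $\mld_o(X,\fra)$.
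\end{theorem}

The bound is sharp (Example~\ref{ex_sharp}). We do not settle the conjecture for $N\geq4$. Our proof uses a vanishing theorem, so it does not apply in positive characteristic.

As in \cite{Kawakita} and \cite{Ishii2}, we start with coordinates $x,y,z$ whose orders along a computing divisor $E$ are as large as possible. The difficult case arises when the initial forms of the two coordinates of smallest order satisfy a relation $y^p=x^q$. This case cannot be avoided (Example~\ref{ex_cusp}). We handle it by choosing a first blow-up on which the weak transform has multiplicity less than $2$ at the center of $E$. If this center is a point, we project to a surface and regard the valuation $\ord_E$ as a non-archimedean disc. Local vanishing implies that the relevant discs have centers with poles only along the exceptional divisor. If these poles could not be removed, then the log discrepancy of $E$ would exceed a certain minimum over non-integral valuations by at least $1/2$. On the other hand, rounding the valuation that attains this minimum costs less than $1/2$.

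Here is an outline of the paper. In \S2 we recall the definitions, reduce to principal ideals, and prove a lemma in dimension two. In \S3 we derive the consequence of local vanishing that we need. In \S4 we apply it to the roots of a Weierstrass polynomial, and in \S5 we treat divisors whose center on the first blow-up is a point. The proof of Theorem~\ref{main} and the two examples are in \S6.

\section{Log discrepancies and monomial valuations: basic facts}

We refer to \cite{KM} for the standard facts recalled here. Unless stated otherwise, a \emph{valuation} is a positive rational multiple $u=\lambda\ord_E$, where $E$ is a divisor over the variety under consideration. It is \emph{integral} if it takes integer values. We put
$$A_X(u)=\lambda(k_E+1)\quad\text{and}\quad a(u;\fra)=A_X(u)-u(\fra),$$
where $k_E$ is the coefficient of $E$ in the relative canonical divisor. These numbers do not change under \'etale localization.

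The minimal log discrepancy $\mld_o(X,\fra)$ is the infimum of $a(\ord_E;\fra)$ over the divisors $E$ with center $o$. If $\dim X\geq2$, it is either nonnegative or $-\infty$. Such a divisor \emph{computes} it if it attains the infimum in the first case, and if $a(\ord_E;\fra)<0$ in the second.

A $\QQ$-ideal is an $\RR$-ideal with rational exponents. Finite sums of $\QQ$-ideals are defined by passing to a common power, so that $u(\frb+\frb')=\min\{u(\frb),u(\frb')\}$.

Let $u$ be centered at a smooth point with regular parameters $x_1,\dots,x_c$. We have $\sum_i u(x_i)\leq A_X(u)$. The valuation is \emph{monomial} in these parameters if their initial forms $\overline{x}_i$ in the graded ring of $u$ are algebraically independent over the residue field of the point. This means that $u$ is proportional to the valuation of a weighted blow-up in these parameters. It is enough to find the parameters in the henselization, since we can approximate them to high order.

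We use inversion of adjunction \cite[Theorem~5.50]{KM} in the following form. Suppose that $e$ is a regular parameter at a smooth point $P$, and that the restriction of the $\QQ$-ideal $\frb$ to $(e=0)$ has order at most $\mu$ at $P$. Then every valuation $u$ whose center contains $P$ satisfies
\begin{equation}\label{ioa}
u(\frb)\leq\mu\cdot\big(A_X(u)-u(e)\big).
\end{equation}

From now on $X$ is a smooth threefold, which we shrink around $o$ when needed. If $\fra$ is trivial at $o$, then the ordinary blow-up computes $\mld_o(X,\fra)$, so we exclude this case.

\begin{proposition}\label{reduction}
Given $\fra$, there are $f\in\frm$ and a rational number $M>2$, not an integer, with the following properties:
\begin{enumerate}
\item[i)] The pair $(X,f^{1/M})$ is klt, and $f$ defines a smooth divisor on $X\smallsetminus\{o\}$.
\item[ii)] Every divisor computing $\mld_o(X,f^{1/M})$ computes $\mld_o(X,\fra)$.
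\end{enumerate}
\end{proposition}

\begin{proof}
We modify $\fra$ in steps that create no new computing divisors. First replace each $\fra_j$ by $\fra_j+\frm^n$, with $n\gg0$. This preserves the log discrepancy of one chosen computing divisor and decreases no log discrepancy. If the pair is not log canonical, multiply the exponents by the log canonical threshold, so that the minimal log discrepancy becomes $0$.

Take a log resolution $Y\to X$ of $\frm\cdot\prod_j\fra_j$ that is an isomorphism away from $o$. Decrease the exponents slightly, to rational numbers. All exceptional divisors on $Y$ now have positive log discrepancy, and those with the smallest value computed the previous minimal log discrepancy. Write the resulting $\QQ$-ideal as $\frc^{1/M}$, with $M>2$. After increasing $M$ slightly, we may assume that it is not an integer.

Let $f$ be a general linear combination of generators of $\frc$. By Bertini's theorem, $Y$ is a log resolution of $f$ and i) holds. The log discrepancies of the exceptional divisors on $Y$ are unchanged. Since all components of the resulting simple normal crossing divisor have positive log discrepancy, a divisor whose center on $Y$ has codimension at least two cannot compute $\mld_o(X,f^{1/M})$. This gives ii).
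\end{proof}

We fix such $f$ and $M$ for the rest of the proof, and write $a(u)=a(u;f^{1/M})$. The next lemma is a quantitative form of Kawakita's argument in \cite{Kawakita}.

\begin{lemma}\label{surface}
Let $R$ be a two-dimensional local ring of a smooth variety, or its henselization, and let $e$ be a regular parameter. Let $\frb$ be a $\QQ$-ideal whose restriction to $(e=0)$ has order at most $\mu\leq2$, and put $\chi(u)=A_R(u)-u(\frb)$. For every integral valuation $v$ centered at the closed point, one of the following holds:
\begin{enumerate}
\item[i)] $v$ is monomial in some regular system of parameters $e,s$.
\item[ii)] There is an integral valuation $u$ centered at the closed point, with $u(e)=v(e)$ and $\chi(v)\geq\chi(u)+1-\mu/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a regular system of parameters $e,s$ with $v(s)$ maximal, and let $u$ be the monomial valuation with weights $v(e),v(s)$. Suppose that $v\neq u$. Then $\overline e,\overline s$ satisfy an irreducible weighted homogeneous relation $H$ over the residue field. It is not divisible by $e$, so we may take it monic in $s$. The maximality of $v(s)$ gives $\deg_sH\geq2$.

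Let $Y$ be the weighted blow-up and $G$ its exceptional divisor, so that $u=v(G)\ord_G$. The center of $v$ is the point $(H=0)$ of $G$, at which $Y$ and $G$ are regular. We have $u(\frb)\leq\mu\cdot u(s)$. Taking the exponent into account, the initial forms of $\frb$ therefore have degree at most $\mu$ in $s$. It follows that the weak transform $\frb'$, restricted to $G$, has order at most $\mu/2$ at the center of $v$. By (\ref{ioa}),
$$\chi(v)-\chi(u)=A_Y(v)-v(G)-v(\frb')\geq(1-\mu/2)\big(A_Y(v)-v(G)\big),$$
and the last factor is a positive integer.
\end{proof}

\section{Local vanishing: excluding isolated minima}\label{sec_vanishing}

Let $X_1\to X$ be the weighted blow-up in coordinates $x,y,z$ at $o$, with weights $w_1,w_2,w_3\geq2$ whose greatest common divisor is $1$. Let $E_1$ be the exceptional divisor. We fix a closed point $Q\in E_1$ at which $x\neq0$, and such that the weights of the nonvanishing homogeneous coordinates of $Q$ have greatest common divisor $1$. Then $X_1$ and $E_1$ are smooth at $Q$. We have \'etale coordinates $e,y_1,z_1$ near $Q$ with
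\begin{equation}\label{chart}
x=e^{w_1},\quad y=e^{w_2}y_1,\quad z=e^{w_3}z_1.
\end{equation}

The following is a variant of the proof of the Koll\'ar--Shokurov connectedness theorem \cite[Theorem~5.48]{KM}. It is here that we use the assumption $w_i\geq2$.

\begin{proposition}\label{vanishing}
Let $\frb$ be a $\QQ$-ideal such that $(X,\frb)$ is klt away from $o$, and let $\lambda>-1$. If the inequality $a(u;\frb)\geq\lambda\cdot u(E_1)$ holds for all valuations whose center on $X_1$ is either $E_1$ or a curve in $E_1$ through $Q$, then it also holds for all valuations with center $Q$.
\end{proposition}

\begin{proof}
In this proof, $e$ denotes an equation of $E_1$ in $\cO_{X_1,Q}$. Suppose that the inequality fails for a divisor $G_0$ with center $Q$. Choose a rational number $\tau>0$ such that
$$a(\ord_{G_0};\frb)/\ord_{G_0}(e)<\tau-1<\lambda.$$
Let $\pi\colon Y\to X$ be a log resolution of $\frb\cdot(x)^{\tau/w_1}$ that dominates $X_1$ and contains $G_0$. Let $Z$ be the $\QQ$-divisor defined on $Y$ by this $\QQ$-ideal, and put $D=K_{Y/X}-\lfloor Z\rfloor$. The local vanishing theorem \cite[Theorem~9.4.1]{Lazarsfeld} says that $R^1\pi_*\cO_Y(D)=0$.

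Let $G\subset Y$ be a prime divisor meeting the fiber over $Q$. The function $e$ is a section of $\cO_Y(D)$ at the generic point of $G$ if and only if
$$a(\ord_G;\frb)>(\tau-1)\ord_G(e).$$
This fails for $G_0$, and by assumption it holds whenever $G$ is not contracted to $Q$. Hence there is an effective divisor $D'$, contracted to $Q$, such that $e$ is a section of $\cO_Y(D+D')$ near the fiber over $Q$. Thus $e$ gives a global section of $\cO_Y(D+D')/\cO_Y(D)$.

By the vanishing above, this section lifts to a section $g$ of $\pi_*\cO_Y(D+D')\subseteq\cO_X$. At the generic point of $G_0$, the function $g-e$ is a section of $\cO_Y(D)$, while $e$ is not. Therefore $\ord_{G_0}(g)=\ord_{G_0}(e)$. This is impossible: by (\ref{chart}), the order of a regular function on $X$ along $G_0$ is either $0$ or at least $2\ord_{G_0}(e)$.
\end{proof}

\section{Clusters of roots: bounding the slopes}\label{sec_roots}

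We keep the notation of \S\ref{sec_vanishing}. Put $\alpha=a(\ord_{E_1})$ and $f_1=f/e^{\ord_{E_1}(f)}$. In this section and the next we assume the following:
\begin{equation}\label{assumption}
\begin{gathered}
d:=\mult_Q(f_1|_{E_1})<2M,\quad\text{and}\\
f_1|_{E_1}\ \text{has order greater than $M$ along a curve $\Gamma$ through $Q$.}
\end{gathered}
\end{equation}
We put $\varepsilon=1/6$ if the weights are $(2,3,6)$ and $Q=(y^2-x^3=z=0)$. Otherwise we put $\varepsilon=0$. We also fix a positive integer $m$, and normalize all valuations so that $e$ has value $m$.

Let $s,t$ be general affine linear functions of $y_1,z_1$ vanishing at $Q$. Let $B$ be the henselization of $k[e,s]$ at the origin, and $K$ its fraction field. By Weierstrass preparation, $f_1$ is a unit times a monic polynomial $F\in B[t]$ that reduces to $t^d$ at the origin. The roots $\zeta_1,\dots,\zeta_d$ of $F$ in $\overline K$ are distinct.

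Let $\nu$ be a real valuation of $K$, nonnegative on $B$, and extend it to $\overline K$. The \emph{disc} over $\nu$ with center $\zeta$ and \emph{level} $r$ is the set $\{\xi\mid\nu(\xi-\zeta)\geq r\}$. It defines an extension $u$ of $\nu$ to $K(t)$ by
$$u\Big(\sum_i g_i(t-\zeta)^i\Big)=\min_i\{\nu(g_i)+ir\}.$$
For the polynomial $F$, the largest index attaining this minimum is the number of roots in the disc. Every extension of $\nu$ with transcendental residue extension comes from a disc (see \cite[\S1.4]{Berkovich}).

If $\nu$ is divisorial, $r$ is rational, and the center of $u$ contains $Q$, then $A_{X_1}(u)=A_B(\nu)+r$. Indeed, in characteristic $0$ the logarithmic order of a top differential form along a valuation is unchanged by finite field extensions. We may thus assume that $K$ contains $\zeta$ and an element $\varpi$ of value $r$, and then we use the coordinate $(t-\zeta)/\varpi$. It follows that
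\begin{equation}\label{disc}
a(u)=(\alpha-1)m+A_B(\nu)+r-u(F)/M.
\end{equation}

We call a disc \emph{heavy} if it contains more than $M$ roots. Since $d<2M$, the heavy discs over $\nu$ are nested. Each has a center in $K$, because the average of its roots lies in the henselization of $(K,\nu)$. As the level increases, the right-hand side of (\ref{disc}) changes at the rate $1-n/M$, where $n$ is the number of roots in the disc. Its minimum is therefore attained on the smallest heavy disc.

Let $n_\nu(r)$ be the largest number of roots in a disc of level $r$. For $M\leq c\leq d$ we define
\begin{equation}\label{Phi}
\Phi_c(\nu)=\int_0^\infty\max\{n_\nu(r)-c,0\}\,dr=\max\{u(F)-cr\},
\end{equation}
where the last maximum is over all discs. The minimum of (\ref{disc}) is
$$\psi(\nu)=(\alpha-1)m+A_B(\nu)-\Phi_M(\nu)/M.$$
Clusters containing more than half of the roots can be measured by symmetric functions. This idea appears in the work of Phong and Sturm \cite{PS}, and we need it in the following form.

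\begin{lemma}\label{matching}
For every rational $c\in[M,d]$ there is a $\QQ$-ideal $\frd_c$ of $B$ such that $\Phi_c(\nu)=\nu(\frd_c)$ for all $\nu$.
\end{lemma}

\begin{proof}
After replacing $F$ by a power and scaling $c$ and $d$, we may assume that $c$ is an integer. Consider all products $\prod(\zeta_i-\zeta_j)$ over $d-c$ disjoint ordered pairs of indices. The value of such a product is the integral, over $r\geq0$, of the number of pairs that lie in a common disc of level $r$.

A disc containing $n$ roots contains at least $n-c$ of the pairs, so every product has value at least $\Phi_c(\nu)$. To get equality, order the roots so that those in any disc are consecutive, and pair $\zeta_i$ with $\zeta_{i+c}$ for $i\leq d-c$. These pairs are disjoint, since $2c>d$.

The products are the roots of a monic polynomial $T^n+b_1T^{n-1}+\dots+b_n$ over $B$. Their least value is $\min_i\nu(b_i)/i$, so we may take $\frd_c=\sum_i(b_i)^{1/i}$.
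\end{proof}

For real $\ell\geq0$, let $\nu_\ell$ be the monomial valuation with $\nu_\ell(e)=m$ and $\nu_\ell(s)=\ell$. We write $\Phi_c(\ell)$ and $\psi(\ell)$ for the values at $\nu_\ell$, so that
$$\psi(\ell)=\alpha m+\ell-\Phi_M(\ell)/M.$$
By the lemma, each $\Phi_c(\ell)$ is continuous, concave, and piecewise affine in $\ell$. Let $D_\ell$ be the smallest heavy disc over $\nu_\ell$. Its level is
$$\rho(\ell)=\frac{\Phi_M(\ell)-\Phi_{\lceil M\rceil}(\ell)}{\lceil M\rceil-M},$$
which is also continuous and piecewise affine. The existence of $\Gamma$ gives $\rho(0)>0$.

\begin{proposition}\label{slopes}
For every rational $c\in[M,d]$, all slopes of $\Phi_c(\ell)$ are at most $M$. Moreover, all slopes of $\Phi_M(\ell)$ are at most $(1-\varepsilon)M$.
\end{proposition}

\begin{proof}
By concavity, it is enough to bound $\Phi_c(\ell)-\Phi_c(0)$ for small rational $\ell>0$. For such $\ell$, every root satisfies $\nu_\ell(\zeta_i)\geq\ell$, since $F|_{e=0}$ has multiplicity $d$.

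We first examine the valuations $u$ in the hypothesis of Proposition~\ref{vanishing}. If $u$ has center $(e=s=0)$, then $u(F)=0$, hence $a(u)\geq\alpha m$. Note that $\alpha m$ is the value of (\ref{disc}) on the heavy disc of level $0$ over $\nu_0$. Every other such $u$ comes from a disc over $\nu_0$. In particular, we always have $a(u)\geq\psi(0)$, and $\psi(0)>0$ because the pair is klt.

Suppose first that $c=M$, and let $u_\ell$ be the valuation of $D_\ell$. If $\varepsilon=0$, then Proposition~\ref{vanishing} for $f^{1/M}$ gives $\psi(\ell)=a(u_\ell)\geq\psi(0)$, as required. If $\varepsilon=1/6$, we take $\frb=f^{1/M}g^{1/6}$, where $g=z-\xi(y^2-x^3)$ for general $\xi\in k$. This is klt away from $o$. The weak transform $g_1=g/e^6$ cuts out on $E_1$ a smooth curve through $Q$ that is not a component of $(f_1=0)$. Using (\ref{ioa}) along this curve, we see that the hypothesis of Proposition~\ref{vanishing} holds with $\lambda=\psi(0)/m-1$. Since $u_\ell(g_1)\geq\ell$, we obtain $\psi(\ell)\geq\psi(0)+\ell/6$.

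We turn to general $c$. The function $\Phi_c(\ell)$ is convex in $c$ and vanishes for $c=d$. The function $\Phi_c(0)$ is affine in $c$ between consecutive values of $n_{\nu_0}(r)$, for $r>0$. We may therefore assume that $M<c<d$ and that $n_{\nu_0}(r)=c$ on an open interval of positive numbers. Fix a rational $r$ in this interval. By (\ref{Phi}), the endpoints of the interval on which $n_{\nu_\ell}=c$ are difference quotients of the $\Phi_{c'}(\ell)$, so they vary continuously with $\ell$. Hence for small $\ell\geq0$, the heavy disc of level $r$ contains exactly $c$ roots. Its valuation $u_\ell$ satisfies
$$u_\ell(F)=\Phi_c(\ell)+cr.$$

Consider the following $\QQ$-ideal on $X$:
$$\frc=(f)+\sum_{i+j=c}(x)^{(iw_2+jw_3+cr/m)/w_1}\cdot(\partial_y^i\partial_z^jf).$$
By (\ref{chart}), near $Q$ it is $e^{\ord_{E_1}(f)}$ times
$$\frc_1=(f_1)+\sum_{i+j=c}(e)^{cr/m}\cdot(\partial_s^i\partial_t^jf_1).$$
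For small $\ell$, the disc of $u_\ell$ has a center $\zeta\in K$ with $\nu_\ell(\zeta)\geq\ell$, hence with $\nu_\ell(\partial_s\zeta)\geq0$. Each of $\partial_s$ and $\partial_t$ thus lowers $u_\ell$ by at most $r$. It follows that $u_\ell(\frc)=u_\ell(f)$.

We claim that $a(u;\frc^{1/M})\geq a(u_0)$ for all $u$ in the hypothesis of Proposition~\ref{vanishing}. If $u$ does not come from a disc contained in that of $u_0$, then the rate of change of (\ref{disc}) shows that already $a(u)\geq a(u_0)$. Suppose that $u$ does come from such a disc. The initial form of $F$ at $u_0$ has degree exactly $c$ in $t-\zeta$, so the initial form of $\partial_t^cf_1$ has degree $0$. Therefore
$$u(\partial_t^cf_1)=u_0(\partial_t^cf_1)=u_0(F)-cr.$$
This gives $u(\frc_1)\leq u_0(F)$. Since the level of $u$ is at least $r$, the claim follows.

Proposition~\ref{vanishing} now gives $a(u_\ell)=a(u_\ell;\frc^{1/M})\geq a(u_0)$. This is the inequality $\Phi_c(\ell)-\Phi_c(0)\leq M\ell$.
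\end{proof}

\begin{corollary}\label{centers}
For every $\ell>0$, every heavy disc over $\nu_\ell$ has a center in the ring $\Lambda=k[e,e^{-1},s]$.
\end{corollary}

\begin{proof}
Let $\zeta$ be a center, and suppose that $\varphi\in\Lambda$ does not lie in the disc. Put $r=\nu_\ell(\zeta-\varphi)$ and $w=t-\varphi$, and write $F=\sum_iF_iw^i$. Let $G\in\Lambda[w]$ be the initial form of $F$ for the disc with center $\varphi$ and level $r$, and let $n=\deg_wG$. The initial form of $\zeta-\varphi$ is a root of $G$ of multiplicity $n'>M>n/2$. It is thus equal to $g/b$, for coprime homogeneous $g,b\in\Lambda$. By Gauss's lemma, $b^{n'}$ divides the initial form $\overline{F_n}$.

If $r'$ is slightly smaller than $r$ and $\ell'$ is close to $\ell$, then $F_nw^n$ is the only term of least value for the disc over $\nu_{\ell'}$ with center $\varphi$ and level $r'$. This disc contains exactly $n$ roots, hence $\Phi_n(\ell')=\nu_{\ell'}(F_n)$. Taking the left derivative at $\ell$ and using Proposition~\ref{slopes}, we get $\deg_s\overline{F_n}\leq M$. Hence $b$ is a unit of $\Lambda$, and $\varphi+g/b\in\Lambda$ is closer to $\zeta$ than $\varphi$ is.

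We start with $\varphi=0$ and repeat this step. If $\ell$ is rational, the process stops because the value group is discrete. If $\ell$ is irrational, then Laurent polynomials in $e,s$ are dense in $K$. In that case we may take $\zeta$ to be such a polynomial, and each step recovers one of its terms.
\end{proof}

\section{The case of a closed center}\label{sec_point}

Among the divisors computing $\mld_o(X,f^{1/M})$, choose $E$ with $k_E$ minimal, and put $v=\ord_E$. Since the pair is klt, every integral valuation $u$ with center $o$ satisfies
\begin{equation}\label{minimal}
a(u)\geq a(v),\quad\text{with strict inequality if } A_X(u)<A_X(v).
\end{equation}
In this section we assume that (\ref{assumption}) holds and that $v$ has center $Q$ on $X_1$. We take $m=v(e)$. We first show that $v$ is monomial in coordinates that may have poles along $E_1$, and then we remove the poles.

\begin{proposition}\label{laurent}
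We have
\begin{equation}\label{half}
a(v)<\psi(0)+\tfrac12.
\end{equation}
Moreover, after subtracting from $s$ a polynomial in $e$, there is $\zeta\in\Lambda$ such that $v$ is monomial in $e,s,t-\zeta$.
\end{proposition}

\begin{proof}
Choose a center of $D_0$ in $K$, and an integer $n\geq0$ with $-1/2\leq n-\rho(0)<1/2$. The disc with this center and level $n$ gives an integral valuation $u$, whose center on $X_1$ is $E_1$ or $\Gamma$. The rate of change of (\ref{disc}) lies in $(-1,1]$, hence $a(u)<\psi(0)+1/2$. Together with (\ref{minimal}), this proves (\ref{half}).

By Proposition~\ref{slopes}, the $\QQ$-ideal $\frd_M^{1/M}$ is a power of $(e)$ times a $\QQ$-ideal whose restriction to $(e=0)$ has order at most $1$. By (\ref{ioa}), we have $\psi(\nu)\geq\psi(0)$ for every valuation $\nu$ on $B$ with $\nu(e)=m$. Apply Lemma~\ref{surface} to $v|_K$, with $\mu=1$. In case ii) we would get
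$$a(v)\geq\psi(v|_K)\geq\psi(0)+\tfrac12,$$
contradicting (\ref{half}). Thus case i) holds. By Weierstrass preparation and truncation, the second parameter can be taken to be $s$ minus a polynomial in $e$. We rename it $s$. This does not change the slopes of the $\Phi_c$ at $0$, so Proposition~\ref{slopes} and Corollary~\ref{centers} remain valid.

Now $v$ comes from a disc of some level $r$ over $\nu_L$, where $L=v(s)$. Choose $\zeta\in\Lambda$ with $r'=v(t-\zeta)$ maximal, and suppose that $r'<r$. The disc with center $\zeta$ and level $r'$ gives an integral valuation $u$ with $A_X(u)<A_X(v)$. Hence $a(u)>a(v)$. It follows that the disc of $v$ is contained in a heavy disc of level greater than $r'$. By Corollary~\ref{centers}, that disc has a center in $\Lambda$, which contradicts the maximality of $r'$.
\end{proof}

We need an elementary fact about Newton polygons. For $G\in k[s,w]$, let $\Pi(G;w)$ be the convex hull of the points $(i/M,j/M)$ such that $s^iw^j$ appears in $G$. We denote the coordinates in this plane by $(b,c)$.

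\begin{lemma}\label{polygon}
Suppose that $c\leq\delta$ on $\Pi(G;w)$, and that the function $b+\beta c$ attains its maximum on $\Pi(G;w)$ at a point $(b_0,1)$ with $b_0\leq1$. Let $j>\beta$ be a nonnegative integer, and let $w'=w-\lambda s^j$ with $\lambda\in k^*$. Then $\Pi(G;w')$ contains a point with
$$b+jc=b_0+j\quad\text{and}\quad c\leq\kappa,$$
where $\kappa=1/j$ if $j\geq2$, and $\kappa=\delta-1$ if $j\leq1$.
\end{lemma}

\begin{proof}
Give $s,w$ the weights $1,j$, and divide all degrees and multiplicities by $M$. Let $G_-$ and $G_+$ be the lowest and highest homogeneous parts of $G$. Their degrees are $b_0+j+\tau_\pm$, with $\tau_-\leq0\leq\tau_+$.

The bound on $b+\beta c$ shows that $G_\pm$ has order at least $1+\tau_\pm/(j-\beta)$ in $w$. Its degree in $w$ is at most $\delta$, and for $j\geq2$ it is also at most $(b_0+j+\tau_\pm)/j$. Subtracting, we see that the multiplicity $c_\pm$ of the factor $w'$ in $G_\pm$ satisfies
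$$c_\pm\leq\kappa+\kappa'\tau_\pm,$$
with the same constant $\kappa'$ for both signs. The polygon $\Pi(G;w')$ contains the two points with $b+jc=b_0+j+\tau_\pm$ and $c=c_\pm$. We take a convex combination of them for which the corresponding combination of $\tau_-$ and $\tau_+$ is zero.
\end{proof}

The proof of the next result adjusts coordinates along the edges of a Newton polygon, as in Varchenko's construction of adapted coordinates \cite{Varchenko}.

\begin{theorem}\label{point}
Put $\delta=17/10$ if $\varepsilon=0$, and $\delta=11/6$ if $\varepsilon=1/6$. If $d\leq\delta M$, then $v$ is monomial in a regular system of parameters at $Q$.
\end{theorem}

\begin{proof}
Let $\zeta$ be as in Proposition~\ref{laurent}, and put $L=v(s)$ and $r=v(t-\zeta)$. These are positive integers. We call a monomial of $\Lambda$ \emph{visible} if its $\nu_L$-value is at most $r-1$. The centers in $\Lambda$ of the disc of $v$ are the elements with the same visible terms as $\zeta$. We may assume that all terms of $\zeta$ are visible. They have positive value, since $v(t)>0$.

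If no term of $\zeta$ has a pole, then $e,s,t-\zeta$ are regular parameters and we are done. Suppose next that all terms with a pole are linear in $s$. Write $\zeta=\zeta_0+e^{-i}U(e)s$, with $\zeta_0\in k[e,s]$, $i>0$, and $U(0)\neq0$. Then
$$e,\qquad t'=t-\zeta_0,\qquad e^i(t-\zeta)=e^it'-U(e)s$$
are regular parameters. Their initial forms are algebraically independent, because $\overline{t'}=U(0)\overline e^{\,-i}\overline s$. We are done in this case too.

We may thus assume that $\zeta$ contains a monomial $e^{-i_0}s^{j_0}$ with $i_0>0$ and $j_0\geq2$. We will derive a contradiction.

\medskip
\noindent{\bf Step 1}. \emph{We follow the center of $v$ as $\ell$ decreases.} Let $D'_\ell$ be the heavy disc over $\nu_\ell$ of level
$$\rho'(\ell)=\min\{\rho(\ell),\,r-1-L+\ell\}.$$
Let $T$ be the set of $\ell\in(0,L]$ for which $D'_\ell$ contains an element of $\Lambda$ with the same visible terms as $\zeta$. If $\varphi\in\Lambda$ is any center of $D'_\ell$, this says that every visible term of $\zeta-\varphi$ has $\nu_\ell$-value at least $\rho'(\ell)$.

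We use the following continuity property, which is clear from the expansion of $F$ in powers of $t-\varphi$. A heavy disc with center $\varphi\in\Lambda$ stays heavy if we lower its level by any positive amount and then vary $\ell$ sufficiently little.

By (\ref{minimal}), the disc over $\nu_L$ with center $\zeta$ and level $r-1$ has larger log discrepancy than $v$. Hence some disc with center $\zeta$ and level greater than $r-1$ is heavy. By continuity, $T$ contains all $\ell\leq L$ close to $L$.

The set $T$ is closed in $(0,L]$. Indeed, let $\ell_i\in T$ converge to $\ell>0$, and let $\varphi\in\Lambda$ be a center of $D'_\ell$. For every $\eta>0$ and $i\gg0$, the disc over $\nu_{\ell_i}$ with center $\varphi$ and level $\rho'(\ell)-\eta$ contains $D'_{\ell_i}$. Every visible term of $\zeta-\varphi$ thus has $\nu_{\ell_i}$-value at least $\rho'(\ell)-\eta$, and we pass to the limit.

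Finally, $D'_\ell$ contains a root, and all roots have nonnegative value. For $\ell\in T$ we therefore have
$$j_0\ell-i_0m\geq\min\{0,\,r-1-L\}.$$
Since $-i_0m<0$ and $-i_0m\leq r-1-j_0L<r-1-L$, the set $T$ is bounded away from $0$. Let
$$\ell_1=\min T,\qquad \Delta=L-\ell_1,\qquad r_1=\rho(\ell_1).$$
Both $\ell_1$ and $\Delta$ are positive. Let $\beta$ be the left derivative of $\rho$ at $\ell_1$.

\medskip
\noindent{\bf Step 2}. \emph{We choose coordinates at $\ell_1$.} We claim that some $\varphi\in\Lambda$ is a center of $D_\ell$ for all $\ell\leq\ell_1$ close to $\ell_1$. Start with a center $\varphi\in\Lambda$ of $D_{\ell_1}$. For $\ell$ slightly smaller than $\ell_1$, the smallest heavy disc with center $\varphi$ has level $r_1-\beta'(\ell_1-\ell)$, for some $\beta'\geq\beta$. The initial form of $F$ on this disc does not depend on $\ell$. If $\beta'>\beta$, then the step in the proof of Corollary~\ref{centers} adds to $\varphi$ a fixed element of $\Lambda$, whose value equals this level for all such $\ell$. This element is a monomial of degree $\beta'$ in $s$. Thus $\beta'$ is a nonnegative integer, and the step decreases it. The claim follows after finitely many steps.

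Since $\ell_1=\min T$, some visible term of $\zeta-\varphi$ has $\nu_{\ell_1}$-value $\rho'(\ell_1)$, and has degree in $s$ greater than the left derivative of $\rho'$ at $\ell_1$. If $\rho'(\ell_1)=r-1-\Delta$, then this derivative is at least $1$. The term then has degree at least $2$, so its $\nu_L$-value is at least $r-1+\Delta$. This contradicts visibility. Therefore $\rho'=\rho$ near $\ell_1$, and
\begin{equation}\label{depth}
r_1<r-1-\Delta.
\end{equation}

Change the invisible terms of $\zeta$ so that all terms of $\zeta-\varphi$ are visible. Then move into $\varphi$ those terms of $\zeta-\varphi$ that have $\nu_{\ell_1}$-value greater than $r_1$, or degree at most $\beta$. This preserves the claimed property of $\varphi$. We are left with a nonzero sum
\begin{equation}\label{theta}
\zeta-\varphi=\lambda e^is^j+\lambda'e^{i'}s^{j'}+\cdots,\qquad\beta<j<j'<\cdots,
\end{equation}
of visible terms, all of $\nu_{\ell_1}$-value $r_1$.

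Put $w=t-\varphi$. Let $G(s,w)$ be the initial form of $F$ on $D_{\ell_1}$, in which we set $e=1$. Let $Mb_0$ be the left derivative of $\Phi_M$ at $\ell_1$. By Proposition~\ref{slopes},
\begin{equation}\label{eps}
b_0\leq1-\varepsilon\quad\text{and}\quad\psi(\ell_1)\geq\psi(0)+\varepsilon\ell_1.
\end{equation}
For $\ell$ slightly smaller than $\ell_1$, the initial form of $F$ on $D_\ell$ corresponds to the face of $\Pi(G;w)$ on which $b+\beta c$ is maximal. This face crosses the line $c=1$, because $D_\ell$ is the smallest heavy disc. By (\ref{Phi}), it does so at $(b_0,1)$. Hence Lemma~\ref{polygon} applies.

We also have $b\leq1$ at every point of $\Pi(G;w)$ with $c\geq1$. Indeed, $\varphi$ lies in all heavy discs over $\nu_\ell$ for these $\ell$. So for rational $c$, the largest such $b$ is the left derivative of $\Phi_{Mc}/M$ at $\ell_1$, and Proposition~\ref{slopes} applies. For $c\leq1$ we have $b+jc\leq b_0+j$, since $j>\beta$. In both cases,
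\begin{equation}\label{top}
b+jc\leq1+j\delta\quad\text{on }\Pi(G;w).
\end{equation}
The same bound holds on $\Pi(G;w')$, where $w'=w-\lambda s^j$.

\medskip
\noindent{\bf Step 3}. \emph{We estimate $a(v)$.} Let $w_*=w-\lambda s^j-\lambda's^{j'}-\cdots$. Both $v$ and the valuation of $D_{\ell_1}$ are monomial in $e,s,t-\zeta$. Evaluating $v$ on the terms of $F$ that appear in $G$, we get
\begin{equation}\label{support}
a(v)\geq\psi(\ell_1)+(1-b)\Delta+(1-c)(r-r_1)\quad\text{for all }(b,c)\in\Pi(G;w_*).
\end{equation}

\noindent{\bf Case 1}. The sum (\ref{theta}) has one term. Visibility shows that $n=r-r_1-j\Delta$ is a positive integer, and (\ref{depth}) gives $n\geq2$ if $j\leq1$. Using the point given by Lemma~\ref{polygon} in (\ref{support}), together with (\ref{eps}), we obtain
$$a(v)-\psi(0)\geq\varepsilon L+(1-\kappa)n.$$
If $j\geq2$, this is at least $1/2$. If $j\leq1$, it is at least $\varepsilon+2(2-\delta)\geq1/2$. Both contradict (\ref{half}).

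\smallskip
\noindent{\bf Case 2}. We have $j'=j+1$. Comparing the values of the first two terms shows that $\ell_1$ is an integer, hence so is $r_1$. The valuation $u$ of $D_{\ell_1}$ is then integral, and $A_X(u)<A_X(v)$. Since $\psi$ is nondecreasing, $a(u)=\psi(\ell_1)\leq\psi(L)\leq a(v)$. This contradicts (\ref{minimal}).

\smallskip
\noindent{\bf Case 3}. We have $g:=j'-j\geq2$. The same comparison shows that $g\ell_1$ and $g\Delta$ are positive integers. By visibility, so is $n'=r-r_1-j'\Delta$. Let $\omega$ be the minimum of $b+j'c$ on $\Pi(G;w')$. Lemma~\ref{polygon} gives
\begin{equation}\label{omega}
\omega\leq b_0+j+\kappa g\leq 1+j'.
\end{equation}
Let $M\mu$ be the multiplicity of $w'-\lambda's^{j'}$ in the corresponding initial form of $G$, so that $\mu\leq\omega/j'$. The polygon $\Pi(G;w_*)$ contains the point with $b+j'c=\omega$ and $c=\mu$. By (\ref{eps}) and (\ref{support}),
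\begin{equation}\label{last}
a(v)-\psi(0)\geq\frac{\varepsilon+1+j'-\omega}{g}+(1-\mu)n'.
\end{equation}

If $j\geq2$, then $\omega\leq1+j+g/j\leq j'$. Hence $\mu\leq1$, and (\ref{last}) is at least $1-1/j\geq1/2$.

If $j\leq1$, then (\ref{top}) shows that the initial form has order at least $M(\omega-1-j\delta)/g$ in $w'$. Therefore
\begin{equation}\label{mu}
\mu\leq\frac{\omega}{j'}-\max\Big\{0,\frac{\omega-1-j\delta}{g}\Big\}\leq\frac{1+j\delta}{j'}.
\end{equation}
For $j=0$ we get $\mu\leq1/2$, so (\ref{last}) is at least $1/2$. For $j=1$ we get $\mu<1$. In this case $\kappa=\delta-1$ and $j'=g+1$. By (\ref{omega}) and the first inequality in (\ref{mu}), the right-hand side of (\ref{last}) is at least
$$2-\frac{\kappa-\varepsilon}{g}-\frac{\omega}{g+1}\ \geq\ 2-\kappa-\frac{\kappa-\varepsilon}{g}-\frac{2-\varepsilon-\kappa}{g+1}.$$
This expression increases with $g$. At $g=2$ it equals $31/60$ if $(\kappa,\varepsilon)=(7/10,0)$, and $1/2$ if $(\kappa,\varepsilon)=(5/6,1/6)$.

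For every $j$ we have contradicted (\ref{half}), and the theorem follows.
\end{proof}

\section{A proof of the conjecture in dimension 3}

We keep the valuation $v$ satisfying (\ref{minimal}), but make no assumption on its center. It remains to choose the first blow-up so that the results of the previous sections apply. We begin with a multiplicity bound.

Let $2\leq p<q$ be coprime integers, let $\tau\geq q$ be a rational number with denominator $n$, and put $S=p+q+\tau$ and $h=y^p-x^q$. We give $x,y,z$ the degrees $p,q,\tau$, and take $X_1$ to be the blow-up with weights $(np,nq,n\tau)$.

\begin{lemma}\label{bezout}
Suppose that the center of $v$ on $X_1$ is a closed point $Q$ of the curve $(h=0)$, with $x\neq0$ at $Q$. Suppose also that no nonzero form of degree less than $p+q$ vanishes at $Q$. Then $f_1|_{E_1}$ has order greater than $M$ along some irreducible curve $\Gamma$ through $Q$. If $\gamma$ is the degree of $\Gamma$, then
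\begin{equation}\label{multbound}
\frac{\mult_Q(f_1|_{E_1})}{M}<\max\Big\{\frac S\gamma,\ 1+\frac{\gamma(S-\gamma)}{npq\tau}\Big\}.
\end{equation}
\end{lemma}

Here $Q$ is assumed to be as in \S\ref{sec_vanishing}. This is automatic if $n=1$ or if $z\neq0$ at $Q$, the only cases that we use.

\begin{proof}
If there is no such curve, then (\ref{ioa}) and Proposition~\ref{vanishing} give $a(v)\geq v(E_1)\,a(\ord_{E_1})$. This contradicts (\ref{minimal}) for $u=\ord_{E_1}$.

Let $H$ be the equation of $\Gamma$, and let $M\mu$ be its multiplicity in the initial form of $f$. That form has degree less than $MS$, because the pair is klt. Hence $1<\mu<S/\gamma$.

The curve $\Gamma$ is smooth at $Q$. Otherwise $\partial_zH$ would vanish at $Q$. Its degree is less than $p+q$, so it would be zero. Then $\Gamma$ would be the curve $(h=0)$, which is smooth at $Q$.

The remaining part of the initial form of $f$ has degree less than $M(S-\mu\gamma)$. Intersecting it with $\Gamma$ and using B\'ezout's theorem on the weighted projective plane, we see that the left-hand side of (\ref{multbound}) is less than
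$$\mu+\frac{\gamma(S-\mu\gamma)}{npq\tau}.$$
This is affine in $\mu$, and we evaluate it at $\mu=1$ and $\mu=S/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{reduction}, it is enough to show that $v$ is obtained by at most two weighted blow-ups. Choose regular parameters $x,y,z$ at $o$ with $v(x)+v(y)+v(z)$ maximal, ordered so that $v(x)\leq v(y)\leq v(z)$. Let $I\subset k[x,y,z]$ be the homogeneous prime ideal of relations among their initial forms. It contains no monomial, and maximality gives $I\subseteq(x,y,z)^2$.

Consider the blow-up with weights proportional to $v(x),v(y),v(z)$. The center of $v$ is defined in the exceptional divisor by $I$. No coordinate vanishes at its generic point, so the blow-up and the exceptional divisor are smooth there. If $I=0$, then one weighted blow-up suffices.

Suppose that $I=(H)$, where twice the weighted degree of $H$ is at least the sum of the weights. Since the pair is klt, $H$ has multiplicity less than $2M$ in the initial form of $f$. Apply Lemma~\ref{surface} at the generic point of the center. Case ii) contradicts (\ref{minimal}), so $v$ is obtained by a second weighted blow-up.

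This settles the case in which $\overline x,\overline y$ are algebraically independent. Indeed, if $I\neq0$, then $I=(H)$ for some $H$ involving $z$, and the degree of $H$ is at least $v(x)+v(z)$.

After scaling $y$, we may therefore assume that $I$ contains $h=y^p-x^q$, with $2\leq p<q$ coprime. The weights are proportional to $(p,q,\sigma)$, for some rational $\sigma\geq q$.

\smallskip
\noindent{\bf Case 1}. We have $\sigma>pq$. As the first blow-up we use instead the one with weights $(p,q,pq)$. The center of $v$ is the point $Q=(h=z=0)$, and every nonzero form vanishing at $Q$ has degree at least $pq$. In Lemma~\ref{bezout} we have $\gamma\geq pq\geq S/2$, so (\ref{multbound}) gives
$$d/M<1+1/p+1/q.$$
The right-hand side is $11/6$ if $(p,q)=(2,3)$, and at most $17/10$ otherwise. Theorem~\ref{point} applies.

\smallskip
\noindent{\bf Case 2}. We have $\sigma\leq pq$ and $I=(h)$. Since $2pq\geq p+q+\sigma$, this was treated above.

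\smallskip
\noindent{\bf Case 3}. We have $\sigma\leq pq$ and $I$ has height two. We apply Lemma~\ref{bezout} with $\tau=\sigma$. Its hypothesis holds, because a form in $(x,y,z)^2$ of degree less than $p+q$ is a multiple of a power of $x$.

If $\Gamma=(h=0)$, then $\gamma=pq$, and the bound $\sigma\leq pq$ gives
$$\frac S\gamma\leq1+\frac1p+\frac1q,\qquad\frac{\gamma(S-\gamma)}{pq\sigma}=1-\frac{pq-p-q}{\sigma}\leq\frac1p+\frac1q.$$
Otherwise the equation of $\Gamma$ lies in $(x,y,z)^2$, involves $z$, and is not divisible by $x$. Hence $\gamma\geq p+\sigma\geq S/2$ and $\gamma\geq2q$. It follows that
$$\frac S\gamma\leq1+\frac q\gamma\leq\frac32,\qquad\frac{\gamma(S-\gamma)}{pq\sigma}\leq\frac{p+\sigma}{p\sigma}\leq\frac1p+\frac1q.$$
If $(p,q)\neq(2,3)$, then in both cases $d/M<17/10$, and Theorem~\ref{point} applies.

Finally, suppose that $(p,q)=(2,3)$. Then $\sigma$ is not an integer, since otherwise $I$ would contain an element $z-\lambda x^iy^j$. Thus $n\geq2$. If $\sigma<5$, then $S<10$ and $\gamma\geq6$, so (\ref{multbound}) gives
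$$d/M<\max\{5/3,\,17/12\}<17/10,$$
and Theorem~\ref{point} applies again.

It remains to exclude $\sigma>5$. In that case, consider the blow-up with weights $(2,3,5)$, on which $v$ has center $(h=z=0)$. Lemma~\ref{bezout} applies with $S=10$ and $\gamma\geq5$, and shows that (\ref{assumption}) holds. By Proposition~\ref{laurent}, the initial form $\overline z$ lies in the purely transcendental extension $k(\overline e,\overline s,\overline{t-\zeta})$ of $k(\overline e)$. Since $I$ has height two, $\overline z$ is algebraic over $k(\overline x)\subseteq k(\overline e)$. It is therefore a scalar multiple of a power of $\overline e$. This makes $\sigma$ an integer, a contradiction.
\end{proof}

We end with the two examples mentioned in the Introduction. The fact that one weighted blow-up is not enough was already known (see \cite{Ishii2}).

\begin{example}\label{ex_sharp}
On $\AAA^3$, let $\fra=\big((x^2+y^2+z^2)+\frm^3\big)^{4/3}$. Blowing up the origin, and then the conic in the exceptional plane, gives a log resolution. Its two exceptional divisors have log discrepancies $1/3$ and $0$. The second one, $E$, is thus the only divisor computing $\mld_0(\AAA^3,\fra)$. Every regular parameter at the origin has order $1$ along $E$, while $k_E+1=4$. Hence $E$ is not obtained by one weighted blow-up.
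\end{example}

\begin{example}\label{ex_cusp}
Let $h=y^2-x^3$ and $\fra=(x^{42},y^{28},z^{21},h^{12})^{19/168}$. Given an integral valuation $u$ centered at the origin, let $u'$ be its restriction to $k(x,y)$, and put
$$\mu=\min\{u(x)/2,\,u(y)/3,\,u(z)/4,\,u(h)/7\}.$$
We have $A_{\AAA^3}(u)\geq A_{\AAA^2}(u')+u(z)$, and the log canonical threshold of $h$ is $5/6$. Therefore
$$a(u;\fra)\geq\max\big\{2,\lceil\tfrac56\lceil7\mu\rceil\rceil\big\}+\lceil4\mu\rceil-\tfrac{19}{2}\mu\geq\mu/3.$$
Checking the multiples of $1/4$ and $1/7$ up to $3/2$ shows that the middle expression is greater than $1/2$ unless $\mu=1$. If $\mu=1$ and $a(u;\fra)=1/2$, then $A_{\AAA^2}(u')=6$, and the values of $x,y,z,h$ must be $2,3,4,7$. A divisor with these values and with $k_E+1=10$ is obtained by the blow-up with weights $(2,3,4)$, followed by the blow-up of the curve $(h=0)$. Thus $\mld_0(\AAA^3,\fra)=1/2$, and the relation $\overline y^2=\overline x^3$ holds for every computing divisor.
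\end{example}

\end{document}
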